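\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{epigraph}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\KK}{\mathcal K}
\renewcommand{\O}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\RR}{\mathcal R}
\newcommand{\pa}{\mathfrak a}
\newcommand{\pb}{\mathfrak b}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Laur}{\KK(\!(t)\!)}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Gr}{\operatorname{r}}
\newcommand{\Fr}{\operatorname{r}^{\mathcal F}}
\newcommand{\Ar}{\operatorname{r}^{\mathcal A}}
\renewcommand{\phi}{\varphi}
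\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of Paw\l ucki's theorems]{A short proof of Paw\l ucki's theorems on regular points and Nash points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a computation with traces and the Lagrange inversion formula, we give short proofs of two theorems of W. Paw\l ucki:\\
I) The points at which a real or complex analytic map fails to be regular form an analytic set.\\
II) The points at which a subanalytic set $X$ fails to be semianalytic, or Nash, form a subanalytic set of dimension at most $\dim(X)-2$.\\
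Gabrielov's rank Theorem is not assumed. It comes out of the same argument.
\end{abstract}

\maketitle

\setlength{\epigraphwidth}{9.3truecm}
\epigraph{Entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe.}{Paul Painlev\'e, \emph{Analyse des travaux scientifiques}, 1900.}

\section{Introduction}

This paper is about two theorems of Paw\l ucki \cite{Pa90,Pa92}:

\smallskip
\noindent
I) an analytic map is regular, in Gabrielov's sense, exactly on the complement of a proper analytic subset of its source, see Theorem \ref{thm:I};

\smallskip
\noindent
II) a subanalytic set $X$ is semianalytic (respectively, Nash) exactly on the complement of a subanalytic set of dimension at most $\dim(X)-2$, see Theorem \ref{thm:II}.

\smallskip
\L ojasiewicz regarded the second as the hardest result of subanalytic geometry \cite[p.~1591]{Lo93}. Belotto da Silva, Curmi and Rond \cite{BCR24} later derived both from their generalization \cite{BCR22} of Gabrielov's rank Theorem, which is itself a difficult result. We give a proof that assumes neither that generalization nor Gabrielov's theorem. For I), it needs only textbook algebra and complex analytic geometry.

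\bigskip

Let $\K$ be $\R$ or $\C$, and let $\x=(x_1,\ldots,x_n)$, $\ub=(u_1,\ldots,u_m)$. A tuple $\phi=(\phi_1,\ldots,\phi_n)$ of convergent series in $\ub$ without constant term defines, by substitution, morphisms $\phi^*:\K\{\x\}\to\K\{\ub\}$ and $\widehat\phi^*:\K\lb\x\rb\to\K\lb\ub\rb$. Its \emph{generic}, \emph{formal} and \emph{analytic ranks} are
\[
\Gr(\phi)=\operatorname{rank}\Big(\frac{\partial\phi_i}{\partial u_j}\Big),\qquad
\Fr(\phi)=\dim\frac{\K\lb\x\rb}{\Ker\widehat\phi^*},\qquad
\Ar(\phi)=\dim\frac{\K\{\x\}}{\Ker\phi^*},
\]
the first being computed over the fraction field of $\K\{\ub\}$. For a map $\Phi:M\to N$ of $\K$-analytic manifolds, we write $\Gr_\pa(\Phi)$, $\Fr_\pa(\Phi)$, $\Ar_\pa(\Phi)$ for the ranks of its germ at $\pa\in M$. The point $\pa$ is \emph{regular} if $\Gr_\pa(\Phi)=\Fr_\pa(\Phi)$, and $\RR(\Phi,M)$ is the set of regular points.

\begin{theorem}[Paw\l ucki Theorem I, \cite{Pa92}]\label{thm:I}
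For every analytic map $\Phi:M\to N$ of connected real or complex analytic manifolds, the set $M\setminus\RR(\Phi,M)$ is analytic and different from $M$.
\end{theorem}

We prove this in \S\ref{sec:I}. Along the way we obtain Gabrielov's rank Theorem \cite{Ga73,To90,BCR21}, which says that the three ranks agree at a regular point, see Corollary \ref{cor:Gab}.

Both results come down to one statement, Proposition \ref{prop:key}: if one root of an irreducible monic polynomial over a formal power series ring converges, then so do the others, and the same holds with parameters. Its proof has three steps. First, irreducibility provides an auxiliary function $a$ whose leading term at one of the remaining roots has a pole. Next, since the traces of the powers $a^k$ have no poles, the first terms of $a^k$ at that root can be read off from the roots known to converge. The number of terms obtained is proportional to $k$. Finally, this is just what the Lagrange inversion formula needs in order to recover $a$, and then the root itself.

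\medskip

Now let $X$ be a subanalytic subset of a real analytic manifold $M$. Let $X^{(k)}$ be the set of points of $X$ near which $X$ is an analytic submanifold of dimension $k$, and put $\Sigma^{(k)}=X\cap\overline{X^{(k)}}$. One says that $X$ is \emph{Nash} at $\pb\in M$ if each germ $\Sigma^{(k)}_\pb$ lies in a semianalytic germ of the same dimension. We denote by $\NN(X)$ the set of such points, and by $\SA(X)$ the set of $\pb\in M$ for which the germ $X_\pb$ is semianalytic.

\begin{theorem}[Paw\l ucki Theorem II, \cite{Pa90}]\label{thm:II}
For every subanalytic subset $X$ of a real analytic manifold $M$:
\begin{itemize}
\item[i)] both $\NN(X)$ and $\SA(X)$ are subanalytic;
\item[ii)] $\dim(M\setminus\NN(X))\leq\dim(M\setminus\SA(X))\leq\dim(X)-2$.
\end{itemize}
Thus $\NN(X)=\SA(X)=M$ whenever $\dim(X)\leq1$.
\end{theorem}

We prove this in \S\ref{sec:II}. The closest earlier work is \cite{BCR24}, and we keep its plan: Theorem \ref{thm:I} is obtained from a statement about power series with parameters, and Theorem \ref{thm:II} is deduced from it by uniformization. For the latter deduction we follow \cite{BCR24} and Bierstone and Milman \cite{BM87}, with small shortcuts.

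The simplification lies in the proof of Theorem \ref{thm:I}. The proof in \cite{BCR24} has three parts, and we replace each of them.
\begin{itemize}
\item The first is the rank Theorem of \cite{BCR22}, which relies on generic hyperplane sections, blowings-up, the Abhyankar--Jung Theorem and Artin approximation. It is replaced by Theorem \ref{thm:tame}, proved in \S\S\ref{sec:tame} and \ref{sec:key} in all dimensions at once and with none of these tools.
\item The second is an extension lemma for formal relations, modelled on \cite[Lemme 6.3]{Pa90}. It is replaced by the substitution \eqref{eq:shift}.
\item The third is a passage through real subanalytic sets, using uniformization, Baire's Theorem and a theorem of Milman. It is replaced by an induction on the dimension of complex analytic sets.
\end{itemize}

Several other ideas are borrowed. Treating Gabrielov's theorem as a question about conjugate roots goes back to \cite{Ga73,To90}, see also \cite{BCR21}. Our tame series are a variant of the Eisenstein series of \cite{BCR22,BCR24}, with a convergence condition added. Lemma \ref{lem:IFT} is a case of Tougeron's implicit function theorem \cite[Ch.~III]{To72}. The use of high powers of an auxiliary function was suggested by Carleman's formulas for analytic continuation, see \cite{Ai93}. The existence of this function, Lemma \ref{lem:aux}, is a Runge-type statement akin to Chevalley's Lemma \cite{Ch43} and to the Hartshorne--Lichtenbaum Theorem \cite{Ha68}; we prove it directly. To our knowledge, the argument of \S\ref{ssec:trace} is new.

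\section{Preliminaries on ranks and subanalytic sets}

\subsection{Ranks and monic relations}
Let $\phi=(\phi_1,\ldots,\phi_n)$ be as above. Given $r\leq n$, write $\x'=(x_1,\ldots,x_r)$ and $\phi'=(\phi_1,\ldots,\phi_r)$. We consider systems of relations
\begin{equation}\label{eq:monic}
P_i(\phi',\phi_i)=0,\qquad P_i\in\K\lb\x'\rb[y]\ \text{monic},\qquad i=r+1,\ldots,n.
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:ranks}\hfill
\begin{itemize}
\item[i)] If $r=\Fr(\phi)$ then, after a linear change of $\x$, there is a system \eqref{eq:monic} and $\Gr(\phi')=\Gr(\phi)$.
\item[ii)] If there is a system \eqref{eq:monic} in which the $P_i$ converge, then $\Ar(\phi)\leq r$.
\item[iii)] $\Gr(\phi)\leq\Fr(\phi)\leq\Ar(\phi)$.
\item[iv)] A real germ and its complexification have the same three ranks.
\end{itemize}
\end{lemma}

\begin{proof}
i) The system exists by Noether normalization of $\K\lb\x\rb/\Ker\widehat\phi^*$. Choose each $P_i$ of least degree, so that $\partial_yP_i(\phi',\phi_i)\neq0$. Differentiating \eqref{eq:monic} then expresses $d\phi_i$ in terms of $d\phi_1,\ldots,d\phi_r$ over the fraction field of $\K\lb\ub\rb$.

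ii) The ideal $(\x')+\Ker\phi^*$ contains the non-zero polynomials $P_i(0,x_i)$, hence a power of the maximal ideal.

iii) The first inequality follows from i). For the second, $\K\lb\x\rb/\Ker\widehat\phi^*$ is a quotient of the completion of $\K\{\x\}/\Ker\phi^*$.

iv) The Jacobian matrix is unchanged, and the two quotient rings are tensored with $\C$, which preserves their dimension.
\end{proof}

\subsection{Subanalytic sets}\label{ssec:sub}
We list the classical results needed in \S\ref{sec:II}; they play no role in Theorem \ref{thm:I}. A general reference is \cite{BM88}. We set $\dim\emptyset=-\infty$.

\begin{itemize}
\item[(S1)] Semianalytic sets, and subanalytic sets, are stable under finite Boolean operations and closure. Any union of connected components of a semianalytic set is semianalytic.
\item[(S2)] If $X$ is subanalytic (respectively, semianalytic), so is $X^{(k)}$, see \cite{Ta81} and \cite[Theorem 7.2, Remark 7.3]{BM88}. If $\dim X=d\geq0$, then $X\setminus X^{(d)}$ and $\overline X\setminus X$ have dimension less than $d$.
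\item[(S3)] A subanalytic set $X$ has a locally finite stratification by analytic submanifolds. If $\phi$ is a proper analytic map, then $\phi(X)$ is subanalytic, and its dimension is the largest rank attained by the restriction of $\phi$ to a stratum.
\item[(S4)] A semianalytic germ lies in an analytic germ of the same dimension \cite[\S2]{BM88}. An analytic germ $V$ at $\pb$ has dimension $\dim\O_\pb/I(V)$, where $I(V)$ is the ideal of all germs vanishing on $V$ \cite[Ch.~III and V]{Na66}.
\item[(S5)] (Uniformization, \cite{Hi73}, \cite[Theorem 0.1]{BM88}.) A closed subanalytic set of dimension $k$ is the image of a $k$-dimensional analytic manifold under a proper analytic map.
\end{itemize}

\section{Tame power series and their conjugates}\label{sec:tame}

\subsection{Tame power series}
In this section and in \S\ref{sec:key}, we fix an algebraically closed field $\KK\supset\C$, a $\C$-subalgebra $R\subset\KK$, and a set $\mathcal X$ of $\C$-algebra morphisms $R\to\C$. In the application, $R$ is a ring of functions on an analytic set and $\mathcal X$ consists of the evaluations at its points.

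\begin{definition}
Let $B\subset\KK$ be a finitely generated $R$-algebra. A \emph{specialization} of $B$ is a morphism $\chi:B\to\C$ whose restriction to $R$ belongs to $\mathcal X$. It acts on power series coefficientwise. A series $f\in B\lb\x\rb$ is \emph{tame over $B$} if $\chi(f)$ converges for every specialization $\chi$ of $B$. A series $f\in\KK\lb\x\rb$ is \emph{tame} if it is tame over some such $B$.
\end{definition}

No uniformity in $\chi$ is required. When $R=\KK=\C$ and $\mathcal X=\{\mathrm{id}\}$, tame means convergent. A series that is tame over $B$ stays tame over any larger $B$. We may therefore treat finitely many tame series over a common $B$, and adjoin to it finitely many elements of $\KK$.

Below, $t$ is a single variable, $\z=(z_1,\ldots,z_r)$ and $\w=(w_1,\ldots,w_r)$. The coefficient of $t^l$ in a series $f$ is written $[t^l]f$.

\begin{lemma}\label{lem:tame}\hfill
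\begin{itemize}
\item[i)] Polynomials are tame. Tameness is preserved by sums, products, derivatives, substitution of tame series without constant term, inversion of units and exact division by monomials.
\item[ii)] If $F(\x,\vb)$ is a tuple of tame series with $F(0,0)=0$ and $\partial_\vb F(0,0)$ invertible, then the solution $\vb(\x)$ of $F=0$ with $\vb(0)=0$ is tame.
\item[iii)] For any integer $q\geq0$, a series $f(t,\w)$ is tame if and only if $f(t,t^q\w)$ is.
\item[iv)] Suppose that $[t^l]f$ is a polynomial in $\w$ of degree $O(l+1)$, and let $\w_0\in\KK^r$. Then $f(t,\w)$ is tame if and only if $f(t,\w_0+\w)$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Adjoin to $B$, as needed, the coefficients of the polynomial, the inverse of the constant term of the unit, the inverse of $\det\partial_\vb F(0,0)$, or the coordinates of $\w_0$. Each operation is then defined over $B$ and commutes with specializations. So it suffices to consider convergent complex series, for which i)--iii) are well known.

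For iv), let $\|h\|$ be the sum of the moduli of the coefficients of a polynomial $h$. Given the bound on degrees, $f$ converges if and only if $\|[t^l]f\|$ grows at most exponentially in $l$. Translation multiplies $\|h\|$ by at most $(1+\max_i|w_{0,i}|)^{\deg h}$, so it preserves this condition.
\end{proof}

\begin{lemma}\label{lem:IFT}
Let $F\in\KK\lb t,\z,\vb\rb^p$, where $\vb=(v_1,\ldots,v_p)$. Suppose that $F(t,0,0)=0$ and that $H(t)=\partial_\vb F(t,0,0)$ has non-zero determinant. For every large integer $q$, the equation $F(t,t^q\w,\vb)=0$ has a solution $\vb(t,\w)\in\KK\lb t,\w\rb^p$ with $\vb(t,0)=0$, which is tame if $F$ is.
\end{lemma}

\begin{proof}
Let $\delta$ be the order of $\det H$ and let $q\geq2\delta$. Then
\[
F(t,t^q\w,t^\delta\vb)=t^\delta H\vb+t^{2\delta}E(t,\w,\vb)=t^\delta H\cdot\big(\vb+t^\delta H^{-1}E\big),
\]
where the entries of $E$ lie in the ideal $(\w)+(\vb)^2$ and those of $t^\delta H^{-1}$ lie in $\KK\lb t\rb$. The ordinary implicit function theorem solves $\vb+t^\delta H^{-1}E=0$, and the solution vanishes for $\w=0$ by uniqueness. Tameness follows from Lemma \ref{lem:tame}.
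\end{proof}

\subsection{Conjugates of a tame series}
The next statement is the heart of the paper. Its proof, which uses only Lemma \ref{lem:tame}, is given in \S\ref{sec:key}.

\begin{proposition}\label{prop:key}
Let $P\in\KK\lb t,\z\rb[y]$ be monic and irreducible. Suppose that, for some integer $q\geq1$,
\[
P(t,t^q\w,y)=\prod_{j=1}^d\big(y-y_j(t,\w)\big),\qquad y_j\in\KK\lb t,\w\rb,
\]
and that the series $\eta_j(t)=y_j(t,0)$ are pairwise distinct. If one of the $y_j$ is tame, then all of them are.
\end{proposition}

We bring a general relation to this form by expanding it along an arc.

\begin{theorem}\label{thm:tame}
Let $\phi_1,\ldots,\phi_r,g\in\KK\lb\ub\rb$ be tame series without constant term, and suppose that the Jacobian matrix of $\phi=(\phi_1,\ldots,\phi_r)$ has rank $r$. If $Q\in\KK\lb x_1,\ldots,x_r\rb[y]$ is monic and irreducible and $Q(\phi,g)=0$, then $Q$ is tame.
\end{theorem}

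\begin{proof}
We may assume that $r\geq1$ and that $D=\det(\partial\phi_i/\partial u_j)_{i,j\leq r}\neq0$. By the chain rule, the kernel of $f\mapsto f(\phi)$ is stable under partial derivatives. It contains no unit, so it is zero. In particular $\Delta(\phi)\neq0$, where $\Delta\neq0$ is the discriminant of $Q$.

Choose $\ub_0\in\KK^m$ at which the initial form of $D\cdot\Delta(\phi)$ does not vanish, and put $\gamma(t)=t^e\ub_0$ and $\xi(t)=\phi(\gamma(t))$. By the Newton--Puiseux Theorem, we can choose $e\geq1$ so that $Q(\xi(t),y)$ splits over $\KK\lb t\rb$. Its roots $\eta_1,\ldots,\eta_d$ are distinct because $\Delta(\xi)\neq0$, and we number them so that $\eta_1=g(\gamma)$. Set
\[
P(t,\z,y)=Q(\xi(t)+\z,y).
\]
This monic polynomial is irreducible, since $P(0,\z,y)=Q(\z,y)$ is.

We apply Lemma \ref{lem:IFT} several times, with a common large $q$. For $j\geq2$, applied to $P(t,\z,\eta_j+v)$, it gives a root $y_j$ of $P(t,t^q\w,y)$ with $y_j(t,0)=\eta_j$. Applied to the tame system $\phi(\gamma(t)+(\vb,0))-\xi(t)-\z$, where $\vb=(v_1,\ldots,v_r)$ and $\det H=D(\gamma)\neq0$, it gives a tame tuple $U(t,\w)$ with
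\[
\phi(U)=\xi(t)+t^q\w,\qquad U(t,0)=\gamma(t).
\]
Then $y_1=g(U)$ is a tame root of $P(t,t^q\w,y)$ with $y_1(t,0)=\eta_1$. By Proposition \ref{prop:key}, all the $y_j$ are tame. By Lemma \ref{lem:tame}, so are $P(t,t^q\w,y)$, then $P$, and finally $Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:I}}\label{sec:I}

We use two basic properties of complex analytic sets \cite[Ch.~9]{GR84}. The irreducible components of such a set form a locally finite family. A proper analytic subset of an irreducible set is nowhere dense in it and has smaller dimension.

\begin{proposition}\label{prop:generic}
Let $\Omega\subset\C^m$ be open and connected, and let $\Phi:\Omega\to\C^n$ be holomorphic of generic rank $r$. Let $Y$ be an irreducible analytic subset of $\Omega$ containing a regular point of $\Phi$. Then there is $f\in\O(\Omega)$, not identically zero on $Y$, such that $\Ar_\pb(\Phi)=\Fr_\pb(\Phi)=r$ for every $\pb\in Y$ with $f(\pb)\neq0$.
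\end{proposition}

\begin{proof}
We may assume that the regular point is $0$ and that $\Phi(0)=0$. By Lemma \ref{lem:ranks}\,i), after a linear change in $\C^n$, the map $\Phi'=(\Phi_1,\ldots,\Phi_r)$ has generic rank $r$ and there are monic formal relations $P_i(\Phi',\Phi_i)=0$ at $0$, for $i>r$.

Let $R$ be the ring of restrictions to $Y$ of elements of $\O(\Omega)$, and let $\mathcal X$ be the set of evaluations at points of $Y$. Let $\mathfrak p\subset\C\{\vb\}$, where $\vb=(v_1,\ldots,v_m)$, be the ideal of an irreducible component of the germ of $Y$ at $0$. Since $Y$ is irreducible, an element of $\O(\Omega)$ has its germ in $\mathfrak p$ exactly when it vanishes on $Y$. By faithful flatness of completion, some prime $\mathfrak q\subset\C\lb\vb\rb$ lies over $\mathfrak p$. Thus
\[
R\subset\C\{\vb\}/\mathfrak p\subset\C\lb\vb\rb/\mathfrak q\subset\KK,
\]
where $\KK$ is an algebraic closure of the fraction field of $\C\lb\vb\rb/\mathfrak q$. Consider
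\[
\Psi(\ub)=\sum_{\beta\neq0}\frac{(\partial^\beta\Phi)|_Y}{\beta!}\,\ub^\beta\in R\lb\ub\rb^n.
\]
Evaluation at $\pb\in Y$ turns $\Psi$ into $\Phi(\pb+\ub)-\Phi(\pb)$. Hence $\Psi$ is tame, and the Jacobian matrix of $\Psi'=(\Psi_1,\ldots,\Psi_r)$ has rank $r$.

Since $P_i(\Phi'(\vb+\ub),\Phi_i(\vb+\ub))=0$, the monic polynomial
\begin{equation}\label{eq:shift}
P_i\big(\Phi'(\vb)+\x',\,\Phi_i(\vb)+y\big)\in\C\lb\vb\rb\lb\x'\rb[y]
\end{equation}
vanishes for $\x'=\Phi'(\vb+\ub)-\Phi'(\vb)$ and $y=\Phi_i(\vb+\ub)-\Phi_i(\vb)$. Reducing coefficients modulo $\mathfrak q$, we get a monic element of $\KK\lb\x'\rb[y]$ that vanishes at $(\Psi',\Psi_i)$. One of its monic irreducible factors, say $Q_i$, vanishes there as well. By Theorem \ref{thm:tame}, the polynomials $Q_{r+1},\ldots,Q_n$ are tame over some $B$.

As $B$ is a domain finitely generated over $R$, there is a non-zero $f\in R$ such that every morphism $R\to\C$ that does not kill $f$ extends to $B$ \cite[Proposition 5.23]{AM69}. So if $\pb\in Y$ and $f(\pb)\neq0$, evaluation at $\pb$ extends to a specialization $\chi$ of $B$. The $\chi(Q_i)$ form a convergent system \eqref{eq:monic} for $\Phi(\pb+\ub)-\Phi(\pb)$. We conclude by Lemma \ref{lem:ranks}\,ii) and iii).
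\end{proof}

Taking for $Y$ a single point, and using Lemma \ref{lem:ranks}\,iv) in the real case, we obtain:

\begin{corollary}[Gabrielov's rank Theorem]\label{cor:Gab}
At a regular point of a real or complex analytic map, the three ranks are equal.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $Z=M\setminus\RR(\Phi,M)$. Near a point where $d\Phi$ has maximal rank, $\Phi$ is linear in suitable coordinates, hence regular. So $Z\neq M$. Analyticity is a local property, and by Lemma \ref{lem:ranks}\,iv) the non-regular points of a real map are the real non-regular points of its complexification. We may therefore assume that $\Phi:\Omega\to\C^n$ is as in Proposition \ref{prop:generic}.

We show by induction on $\dim Y$ that $Z\cap Y$ is analytic for every analytic subset $Y$ of $\Omega$; the case $Y=\Omega$ is the theorem. The empty set starts the induction. By local finiteness of the components, we may assume that $Y$ is irreducible. If $Y\subset Z$, there is nothing to prove. Otherwise Proposition \ref{prop:generic} gives $Z\cap Y=Z\cap Y'$, where $Y'=Y\cap\{f=0\}$ has smaller dimension than $Y$.
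\end{proof}

\section{Proof of Theorem \ref{thm:II}}\label{sec:II}

Let $E_k$ be the set of $\pb\in M$ such that the germ of $X^{(k)}$ at $\pb$ lies in no analytic germ of dimension at most $k$. Replacing $X^{(k)}$ by $\Sigma^{(k)}$ or by $\overline{X^{(k)}}$ does not affect this condition. Each germ of $\Sigma^{(k)}$ is empty or of dimension $k$, so (S4) gives
\begin{equation}\label{eq:Nash}
M\setminus\NN(X)=\bigcup_{k\leq\dim X}E_k.
\end{equation}

\begin{proposition}[cf. {\cite[\S5]{BCR24}}]\label{prop:Nash}
The set $E_k$ is subanalytic, of dimension at most $k-2$.
\end{proposition}

\begin{proof}
We may assume that $S=\overline{X^{(k)}}$ is not empty. By (S5), $S=\phi(N)$ with $\phi:N\to M$ proper and $\dim N=k$. The components of $N$ on which $\phi$ has generic rank less than $k$ have an image of dimension less than $k$. The image of the other components is therefore dense in $S$, and it is closed. So we may assume that $\phi$ has generic rank $k$ on every component. By Theorem \ref{thm:I}, the set $Z$ of non-regular points of $\phi$ is analytic, of dimension less than $k$. We claim that
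\[
E_k=\phi(Z),
\]
which shows that $E_k$ is subanalytic.

If $\pb\notin E_k$, then $S_\pb$ lies in an analytic germ $V$ of dimension at most $k$. For each $\pa\in\phi^{-1}(\pb)$ we have $I(V)\subset\Ker\phi_\pa^*$, so $\Ar_\pa(\phi)\leq k$ and $\pa$ is regular. Conversely, let $\pb\notin\phi(Z)$. By Corollary \ref{cor:Gab}, for each $\pa\in\phi^{-1}(\pb)$ the ideal $\Ker\phi_\pa^*$ defines, near $\pb$, an analytic set $V_\pa$ of dimension at most $k$. It contains the image of a neighborhood $U_\pa$ of $\pa$. Since $\phi$ is proper, finitely many $U_\pa$ cover the preimage of a neighborhood of $\pb$. The union of the corresponding $V_\pa$ contains $S_\pb$, so $\pb\notin E_k$. This proves the claim.

Suppose now that $\dim\phi(Z)>k-2$. By (S3), $Z$ contains a smooth hypersurface $\Gamma$ of an open subset of $N$ such that $\phi|_\Gamma$ is an immersion. Near a point of $\Gamma$, we can thus take coordinates $(u_1,\ldots,u_k)$ on $N$ such that $u_1,\ldots,u_{k-1}$ are components of $\phi$ in a chart of $M$ and $\Gamma=\{u_k=0\}$. Since its generic rank is $k$, the map $\phi$ depends on $u_k$. Hence $\partial_{u_k}^e\phi(\pa)\neq0$ for some $e\geq1$ and some $\pa\in\Gamma$. The components of $\phi-\phi(\pa)$ then generate an ideal of $\O_\pa$ containing $u_i-u_i(\pa)$ for $i<k$, and also $u_k^e$. By the Weierstrass Theorem, $\O_\pa$ is finite over $\O_{\phi(\pa)}$. So $\Ar_\pa(\phi)=k$, contradicting $\pa\in Z$.
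\end{proof}

\begin{lemma}[cf. {\cite[p.~200]{BM87}}]\label{lem:SA}
Let $d=\dim X\geq0$ and $T=X^{(d)}$. Then
\[
\SA(X)=\SA(X\setminus T)\cap\SA(\overline T\setminus T)\cap(M\setminus E_d).
\]
\end{lemma}

\begin{proof}
The inclusion $\subset$ follows from (S1), (S2) and (S4). For the converse, we work in a small neighborhood of a point of the right-hand side. There, $X\setminus T$ and $\overline T\setminus T$ are semianalytic, and $T$ lies in an analytic set $V$ of dimension at most $d$. The set $W=V^{(d)}\setminus(\overline T\setminus T)$ is semianalytic. Its subset
\[
T\cap V^{(d)}=\overline T\cap W
\]
is closed in $W$. It is also open in $W$, because $T$ is a $d$-dimensional manifold contained in $V$. So it is semianalytic by (S1). It is dense in $T$, since $\dim(V\setminus V^{(d)})<d$. Hence $\overline T$ is semianalytic, and so are $T$ and $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
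The set $\NN(X)$ is subanalytic by \eqref{eq:Nash} and Proposition \ref{prop:Nash}, and it contains $\SA(X)$ by (S1) and (S2). It remains to see that $M\setminus\SA(X)$ is subanalytic of dimension at most $d-2$, where $d=\dim X$. This is clear if $X$ is empty. In general it follows by induction on $d$ from Lemma \ref{lem:SA} and Proposition \ref{prop:Nash}, because $X\setminus T$ and $\overline T\setminus T$ are subanalytic of dimension less than $d$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{An auxiliary function}
Let $A=\KK\lb t,\z\rb[y]/(P)$. It is a finite free module over $\KK\lb t,\z\rb$, hence $(\z)$-adically complete. For $a\in A$ and $j=1,\ldots,d$, the value of $a$ at the $j$-th root is
\[
a_j=a\big(t,\z,y_j(t,\z/t^q)\big)\in\KK\lb t,\z/t^q\rb\subset\Laur\lb\z\rb.
\]
By Gauss's Lemma, $P$ is irreducible over the fraction field of $\KK\lb t,\z\rb$, so each morphism $a\mapsto a_j$ is injective. By the theorem on symmetric functions, the trace of $a$ involves no negative power of $t$:
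\begin{equation}\label{eq:trace}
a_1+\cdots+a_d\in\KK\lb t,\z\rb.
\end{equation}
For $f\in\Laur\lb\z\rb$, we write $\ord_\z f$ for its order in $\z$, and $\ini_s(f)\in\Laur[\z]$ for its homogeneous part of degree $s$. An element of $\Laur[\z]$ \emph{has a pole} if its order in $t$ is negative.

\begin{lemma}\label{lem:aux}
Let $J$ be a non-empty proper subset of $\{1,\ldots,d\}$. There are $p\in J$, $s\geq1$ and $a\in A$ such that
\[
\ord_\z a_p=s,\qquad \ini_s(a_p)\ \text{has a pole},\qquad \ord_\z a_j>s\ \text{ for } j\in J\setminus\{p\}.
\]
\end{lemma}

\begin{proof}
Let $I_s=\{a\in A\mid\ord_\z a_j\geq s\text{ for all }j\in J\}$. It suffices to find $s$, $a\in I_s$ and $p\in J$ such that $\ini_s(a_p)$ has a pole. Indeed, $s\geq1$ is then automatic since $\ini_0(a_p)\in\KK\lb t\rb$, and for large $k$ the element $a^k\prod_{j\in J\setminus\{p\}}(y-\eta_j)$ has the required properties, with $ks$ in place of $s$.

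Suppose that no such pole occurs. Then
\[
\bigoplus_{s\geq0}\big\{(\ini_s(a_j))_{j\in J}\mid a\in I_s\big\}
\]
is a graded submodule of the Noetherian $\KK\lb t\rb[\z]$-module $\KK\lb t\rb[\z]^J$. It is therefore generated in degrees less than some $s_0\geq1$. Given an element of $I_s$ with $s\geq s_0$, we can cancel its parts of degree $s$ at all $j\in J$ by subtracting a combination of lifts of the generators, with coefficients homogeneous in $\z$ of degree greater than $s-s_0$. Thus
\[
I_s\subset I_{s+1}+(\z)^{s-s_0+1}A\qquad\text{for }s\geq s_0.
\]
Starting from $b^{(s_0)}=b=\prod_{j\in J}(y-\eta_j)^{s_0}\in I_{s_0}$, we obtain elements $b^{(s)}\in I_s$ with $b^{(s+1)}-b^{(s)}\in(\z)^{s-s_0+1}A$. Their limit $b'$ satisfies $b'-b\in(\z)A$, and $b'_j=0$ for $j\in J$. By injectivity $b'=0$, so $b\in(\z)A$. But for $i\notin J$ we have $\ini_0(b_i)=\prod_{j\in J}(\eta_i-\eta_j)^{s_0}\neq0$, a contradiction.
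\end{proof}

\begin{example}
Let $P=y^2-t^2-z$, with roots $\mp t\sqrt{1+z/t^2}$, and let $J=\{2\}$. We can take $a=y-t$, for which $a_2=z/(2t)+\cdots$. Every term of $a_2^k$ has a pole and has degree at least $k$ in $z$, while $a_1^k+a_2^k$ is a polynomial of degree at most $k/2$ in $z$. So $-a_2^k$ is a tail of the expansion of $a_1^k$. Formula \eqref{eq:hk} below is what remains of this in general.
\end{example}

\subsection{Traces and Lagrange inversion}\label{ssec:trace}
Let $J$ be the set of indices $j$ for which $y_j$ is not tame. It is a proper subset of $\{1,\ldots,d\}$ by hypothesis. Suppose that it is not empty, and take $p$, $s$ and $a$ from Lemma \ref{lem:aux}. We shall show that $y_p$ is tame, which is a contradiction.

Put $\nu=q(s+1)$, and denote by a tilde the substitution $\z=t^\nu\w$. Thus, for $b\in A$,
\[
\tilde b_j=b(t,t^\nu\w,\tilde y_j),\qquad\text{where }\tilde y_j=y_j(t,t^{qs}\w).
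\]
By Lemma \ref{lem:tame}\,iii), $\tilde y_j$ is tame exactly when $j\notin J$. Since $\tilde b_j\in\KK\lb t,t^{qs}\w\rb$, the coefficient $[t^l]\tilde b_j$ is a polynomial of degree at most $l$. For the same reason, the terms of $\tilde b_j$ of degree greater than $s$ in $\w$ are divisible by $t^{qs(s+1)}=t^{\nu s}$. On the other hand, $\ini_s(a_p)$ has a pole, so after the substitution its order in $t$ is an integer $\mu$ with $0\leq\mu\leq\nu s-1$. Therefore
\begin{equation}\label{eq:adapted}
\tilde a_p\equiv t^\mu c(\w),\qquad \tilde a_j\equiv0\ \text{ for }j\in J\setminus\{p\}\pmod{t^{\mu+1}},
\end{equation}
where $c$ is a non-zero homogeneous polynomial of degree $s$.

From now on, \eqref{eq:adapted} is the only property of $a$ that we use. It persists if we change $a$ by an element of $(t,\z)^{\mu+1}A$. So it is satisfied by some \emph{polynomial} $a\in\KK[t,\z,y]$. Fix $\w_0\in\KK^r$ with $c(\w_0)\neq0$, and write $f^\circ=f(t,\w_0+\w)$ for $f\in\KK[\w]\lb t\rb$.

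\begin{claim}\label{cl:main}
Let $a\in\KK[t,\z,y]$ satisfy \eqref{eq:adapted}, and put $\alpha=t^{-\mu}\tilde a_p$. Then $\alpha^\circ$ is a tame unit of $\KK\lb t,\w\rb$.
\end{claim}

\begin{proof}
The constant term of $\alpha^\circ$ is $c(\w_0)$, so it is a unit. Put $L=\nu s+1$ and, for $k\geq1$,
\[
h_k=[t^{k-1}]\,\alpha^{Lk}\in\KK[\w],\qquad l_k=\mu Lk+k-1.
\]

\emph{Step 1: the $h_k$ are determined by the tame roots.} Writing $(h)_{>\lambda}$ for the sum of the terms of degree greater than $\lambda$ of a polynomial $h$, we have
\begin{equation}\label{eq:hk}
h_k=-\Big([t^{l_k}]\sum_{i\notin J}\tilde a_i^{\,Lk}\Big)_{>l_k/\nu}.
\end{equation}
To see this, consider the coefficient of $t^{l_k}$ in $\sum_{j=1}^d\tilde a_j^{\,Lk}$. By \eqref{eq:trace} applied to $a^{Lk}$, this sum lies in $\KK\lb t,t^\nu\w\rb$, so the coefficient has no term of degree greater than $l_k/\nu$. The indices $j\in J\setminus\{p\}$ contribute nothing to it, because $(\mu+1)Lk>l_k$. The index $p$ contributes $h_k$. Now $h_k$ is a sum of products of $Lk$ coefficients $[t^l]\alpha$, of which at most $k-1$ have $l>0$. So $h_k$ is divisible by $c^{(L-1)k}$, and all its terms have degree at least $\nu s^2k$. This exceeds $l_k/\nu$, because
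\[
l_k<\big((\nu s-1)(\nu s+1)+1\big)k=\nu^2s^2k.
\]
Formula \eqref{eq:hk} follows.

\emph{Step 2: the series $\tau(t,\w)=\sum_{k\geq1}h_k(\w)\,t^k/k$ is tame.} Since $a$ is a polynomial, the series $\tilde a_i$ with $i\notin J$ are tame, say over $B$. By \eqref{eq:hk}, all the $h_k$ lie in $B[\w]$. Let $\chi$ be a specialization of $B$. For $\rho>0$ and a complex series $f=\sum f_{l,\beta}t^l\w^\beta$, put $\|f\|_\rho=\sum|f_{l,\beta}|\rho^{l+|\beta|}$. Choose $\rho$ and $C$ such that $\|\chi(\tilde a_i)\|_\rho\leq C$ for all $i\notin J$. The norm is submultiplicative and does not increase when terms are deleted, so \eqref{eq:hk} gives
\[
\|\chi(h_k)\|_\rho\leq d\,C^{Lk}\rho^{-l_k}.
\]
This bound is exponential in $k$. Hence $\chi(\tau)$ converges.

\emph{Step 3: inversion.} We have $\deg h_k\leq l_k$ by \eqref{eq:hk}, so $\tau^\circ$ is tame by Lemma \ref{lem:tame}\,iv). In terms of the unit $\psi=(\alpha^\circ)^L$,
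\[
\tau^\circ=\sum_{k\geq1}\frac{t^k}{k}\,[t^{k-1}]\psi^k.
\]
The Lagrange inversion formula \cite[Theorem 5.4.2]{St99}, over the fraction field of $\KK\lb\w\rb$, says that this series is the inverse of $t/\psi$ under composition in $t$. In other words, $v=t/\psi$ solves $\tau^\circ(v,\w)=t$. As $\partial_t\tau^\circ(0,0)=\psi(0,0)\neq0$, Lemma \ref{lem:tame}\,ii) shows that $t/\psi$ is tame, and hence so is $\psi$. The same lemma, applied to the equation $(c(\w_0)+v)^L=\psi$, shows that $\alpha^\circ$ is tame.
\end{proof}

If a polynomial $a$ satisfies \eqref{eq:adapted}, then so does $(1+ty)a$. By Claim \ref{cl:main}, both $\alpha^\circ$ and $(1+t\tilde y_p^{\,\circ})\alpha^\circ$ are tame units. Taking their quotient, we see that $\tilde y_p^{\,\circ}$ is tame. By Lemma \ref{lem:tame}\,iv) and iii), so are $\tilde y_p$ and $y_p$. This contradicts $p\in J$ and proves Proposition \ref{prop:key}.\qed

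\end{document}
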